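\documentclass[reqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{indentfirst}
\usepackage[margin=2.9cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A Short Proof of the Time-Decay Rates toward Rarefaction Waves for the One-Dimensional Isentropic Navier--Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
He, Huang, Liu and Xu \cite{HHLX} recently proved that a small $H^2(\R)$ perturbation of a weak rarefaction wave of the one-dimensional isentropic Navier--Stokes system decays like $(1+t)^{-1/8}$ in $L^4(\R)$ and like $(1+t)^{-1/6}$ in $L^\infty(\R)$. Their proof couples a quartic energy with a nonlocal wave-interaction functional and a profile-weighted higher-order energy. We give a short, self-contained proof of the same theorem using only local functionals. We subtract $\frac12\mu(v)v_x$ from the relative Riemann invariants and weight their fourth powers by $w(v)^{-1/2}$, where $w$ is the sound speed. This cancels the two leading couplings between the characteristic families. The remaining terms are absorbed by a gradient identity that does not involve the rarefaction profile.
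\end{abstract}

\tableofcontents

\section{Introduction}
In Lagrangian coordinates, a one-dimensional isentropic viscous gas is governed by
\begin{equation}\label{NS}
\begin{cases}
v_t-u_x=0,\\
u_t+P(v)_x=(\mu(v)u_x)_x,\qquad t>0,\ x\in\R,
\end{cases}
\end{equation}
for the specific volume $v>0$ and the velocity $u$, with pressure $P$, viscosity $\mu>0$ and sound speed $w=\sqrt{-P'}$. We study initial data
\begin{equation}\label{data}
(v,u)(0,x)=(v_0,u_0)(x)\to(v_\pm,u_\pm)\qquad\text{as }x\to\pm\infty,
\end{equation}
whose end states are joined by a $2$-rarefaction wave of small strength $\delta$. We write $(V,U)$ for the smooth approximation of this wave, and $\phi=v-V$, $\psi=u-U$.

The stability of rarefaction waves goes back to Matsumura--Nishihara \cite{MN86,MN92} and Liu--Xin \cite{LX}, whose energy method gives uniform convergence without a rate. Rates for \eqref{NS} under $H^2$ smallness alone were first obtained by He, Huang, Liu and Xu \cite{HHLX}. With $A^2=\|(\phi,\psi)(0)\|_{H^2}^2+\delta$ and the relative Riemann invariants $z_\pm=\psi\mp\int_V^vw(y)\,dy$, they showed that
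\[
\|(\phi,\psi)(t)\|_{L^4}\le CA(1+t)^{-1/8},\qquad \|z_\pm(t)\|_{L^\infty}\le CA(1+t)^{-1/6}.
\]
The purpose of this paper is to give a simpler proof of this theorem under the same hypotheses.

Testing the equation for $z_+$ with $z_+^3$ produces two terms that contain the derivative of the other family. The partial viscosity gives $\int z_+^2(z_+)_x(z_-)_x$, and the variable sound speed gives $\int z_+^4(z_-)_x$. Neither is controlled by the natural dissipation $\sum_\pm\int z_\pm^2(z_\pm)_x^2$. In \cite{HHLX} the first is treated by completing squares in a sum of four quartic energies. The second leads to $\int(z_-^4z_+^2+z_-^2z_+^4)$, which is bounded by means of a Glimm-type double integral of corrected characteristic modes.

We remove both terms by algebra. Let $q=\mu(v)v_x$, and let $r_\pm=u\mp\int_{v_-}^vw(y)\,dy$ be the Riemann invariants. Every solution of \eqref{NS} satisfies
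\begin{align}
(\p_t\pm w(v)\p_x)\Bigl(r_\pm-\frac q2\Bigr)&=\frac12\bigl(\mu(v)(r_\pm)_x\bigr)_x\pm\frac12w'(v)\mu(v)v_x^2,\label{key1}\\
a(v)_t\pm\bigl(w(v)a(v)\bigr)_x&=a'(v)(r_\pm)_x,\qquad a:=w^{-1/2}.\label{key2}
\end{align}
In \eqref{key1} each family diffuses by itself. In \eqref{key2} the transport of the weight involves only the family being transported. Consequently the single density $a(v)(z_\pm-q/2)^4$ can be estimated much as for a scalar equation, and no interaction functional is needed.

Two further observations shorten the argument. We estimate the derivatives of $(v,u)$ rather than those of $(\phi,\psi)$, so there are no profile commutators. We also treat the profile terms in the quartic estimate as forcing, using only their size. Hence we need neither the quartic rarefaction damping nor the weighted velocity dissipation of \cite{HHLX}.

Several ingredients come from earlier work. From \cite{HHLX} we keep the overall plan: combine the Riemann invariants with $\mu(v)v_x$, add $A^2$ times a derivative energy to a quartic energy, and close by a Nash-type inequality \cite{Nash} and an ODE barrier. The integration by parts in \eqref{cubic} is also taken from there. The effective velocity $u-q$ is due to Kanel' \cite{Kanel} and Bresch--Desjardins \cite{BD}. Intermediate velocities such as $u-q/2$ underlie the $\kappa$-entropy of Bresch--Desjardins--Zatorska \cite{BDZ}, and our gradient energy is a differentiated analogue of that entropy. The weight $w^{-1/2}$ is the classical integrating factor behind Lax's work on singularity formation and on entropies for $2\times2$ systems \cite{Lax64,Lax71}. What is new here is their joint use to close the $L^4$ estimate locally.

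Among related results, rates toward rarefaction waves were obtained for the Burgers equation in \cite{HN}, and for localized perturbations in viscous systems in \cite{SZ}. For $H^2$ perturbations, \cite{HHLX2} gives $L^p$ rates for $n\times n$ systems with identity viscosity, again through nonlocal interaction functionals. Our method relies on Riemann invariants and does not cover that setting. For the Navier--Stokes--Fourier system, decay toward a viscous shock is proved in \cite{CW} and decay toward a composite wave in \cite{Chen}. None of these results is used below.

Section~\ref{sec2} describes the profile and states the results. Section~\ref{sec3} derives the gradient identity and, for completeness, the classical uniform bound. Section~\ref{sec4} contains the two differential inequalities on which the decay rests, and Section~\ref{sec5} combines them.

\section{Rarefaction profile and main results}\label{sec2}
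Let $I\subset(0,\infty)$ be a compact interval. As in \cite{HHLX}, we assume
\begin{equation}\label{hyp}
P\in C^5(I),\quad \mu\in C^4(I),\qquad w=\sqrt{-P'}\ge c_0,\quad \mu\ge\mu_0,\quad w'\le-c_g\quad\text{on }I,
\end{equation}
with positive constants $c_0,\mu_0,c_g$. In particular $P''=-2ww'>0$. The states $v_\pm\in I$ lie at distance at least $d>0$ from $\p I$. Constants $C,c>0$ depend only on $P,\mu,I,d$. We write $\|\cdot\|$ for the $L^2(\R)$ norm and $\int$ for $\int_\R dx$. When no argument is shown, $w,\mu,a$ and their derivatives are evaluated at $v$.

\subsection{Smooth rarefaction profile}
Put $W_\pm=w(v_\pm)$, and suppose that
\[
0<\delta:=W_+-W_-\le1,\qquad u_+=u_--\int_{v_-}^{v_+}w(y)\,dy.
\]
Let $\widetilde W(\tau,x)$ solve $\widetilde W_\tau+\widetilde W\widetilde W_x=\widetilde W_{xx}$ with $\widetilde W(0,x)=W_\pm$ for $\pm x>0$. The profile is
\begin{equation}\label{profile}
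W(t,x)=\widetilde W(1+t,x),\qquad V=w^{-1}(W),\qquad U=u_--\int_{v_-}^Vw(y)\,dy.
\end{equation}
With $R:=W_{xx}/w'(V)$, the chain rule gives
\begin{equation}\label{profeq}
U_x=-\frac{WW_x}{w'(V)},\qquad V_t-U_x=R,\qquad U_t+P(V)_x=U_t+WU_x=-WR,
\end{equation}
and
\begin{equation}\label{profpt}
|V-v_-|+|U-u_-|\le C\delta,\quad |V_x|+|U_x|\le C|W_x|,\quad |R|+|V_{xx}|+|U_{xx}|\le C(|W_{xx}|+W_x^2).
\end{equation}
We need only the following standard bounds (cf.\ \cite{HN}). We include a proof to make the dependence on $\delta$ explicit.

\begin{Lem}\label{lemW}
We have $0\le W_x\le(1+t)^{-1}$ and $\int W_x=\delta$. The function $b(t):=\|W_{xx}\|+\|W_x^2\|$ satisfies
\[
b(t)\le C\sqrt\delta\,(1+t)^{-1},\qquad \int_0^\infty b(t)\,dt\le C\sqrt\delta.
\]
\end{Lem}

\begin{proof}
After a Galilean transformation, $W_\pm=\pm\delta/2$. By the Hopf--Cole formula and Fatou's lemma, it suffices to prove bounds uniform in $k$ for the smooth odd data $\frac\delta2\tanh(kx)$. The derivatives $p=\widetilde W_x$ and $s=\widetilde W_{xx}$ then decay exponentially in $x$ and solve
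\[
p_\tau+\widetilde Wp_x+p^2=p_{xx},\qquad s_\tau+\widetilde Ws_x+3ps=s_{xx}.
\]
The maximum principle gives $0\le p\le1/\tau$. Since $s$ is odd, it also gives $s\le0$ for $x>0$. Hence $\|p\|_{L^1}=\delta$ and $\|s\|_{L^1}=2p(\tau,0)\le2/\tau$.

Because $p\ge0$, both $g=p$ and $g=s$ satisfy $\frac d{d\tau}\|g\|^2+2\|g_x\|^2\le0$. Nash's inequality $\|g\|^6\le C\|g\|_{L^1}^4\|g_x\|^2$, used on $[\tau/2,\tau]$, yields $\|p(\tau)\|\le C\delta\tau^{-1/4}$ and $\|s(\tau)\|\le C\tau^{-5/4}$. As $\|s\|=\|p_x\|$ is nonincreasing, we also have $\tau\|s(\tau)\|^2\le\|p(\tau/2)\|^2$. Thus
\[
\|s(\tau)\|\le C\min\{\delta\tau^{-3/4},\tau^{-5/4}\},\qquad \|p(\tau)^2\|\le\sqrt\delta\,\tau^{-3/2}.
\]
The minimum is at most the geometric mean $\sqrt\delta/\tau$. Splitting the time integral at $\tau=\delta^{-2}$ gives the last assertion.
\end{proof}

In particular,
\begin{equation}\label{Wp}
U_x\ge0,\qquad \|W_x\|^2\le\delta(1+t)^{-1},\qquad \int W_x^3\le\delta(1+t)^{-2}.
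\end{equation}

\subsection{Main results}
Assume that $(\phi_0,\psi_0):=(v_0-V(0),u_0-U(0))\in H^2(\R)$, and set
\begin{equation}\label{defz}
A^2:=\|(\phi_0,\psi_0)\|_{H^2}^2+\delta,\qquad z_\pm:=\psi\mp\int_V^vw(y)\,dy.
\end{equation}
A strong solution on $[0,T]$ is a solution with $v\in I$, $(\phi,\psi)\in C([0,T];H^2)$ and $\psi\in L^2(0,T;H^3)$. We take for granted only the standard local theory (see \cite{Kawashima,MN86}): if $v_0$ stays away from $\p I$, a unique strong solution exists for a short time, and it continues as long as $\|(\phi,\psi)\|_{H^2}$ stays bounded and $v$ stays away from $\p I$. This regularity justifies the computations below for almost every $t$.

The first theorem is the classical stability result, in the form we need.

\begin{Thm}[Global existence and uniform bound]\label{thmG}
Under \eqref{hyp}, there is $\varepsilon_0\in(0,1]$ such that, for $A\le\varepsilon_0$, problem \eqref{NS}--\eqref{data} has a unique global strong solution, and
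\begin{equation}\label{unif}
\|(\phi,\psi)(t)\|_{H^2}\le CA\qquad\text{for all }t\ge0.
\end{equation}
\end{Thm}

\begin{Thm}[Time-decay rates]\label{thmD}
Under \eqref{hyp}, there is $A_0\in(0,\varepsilon_0]$ such that, for $A\le A_0$ and all $t\ge0$, this solution satisfies
\begin{align}
\|(\phi,\psi)(t)\|_{L^4}&\le CA(1+t)^{-1/8},\label{L4}\\
\|z_-(t)\|_{L^\infty}+\|z_+(t)\|_{L^\infty}&\le CA(1+t)^{-1/6},\label{Linf}\\
\|(\phi_x,\psi_x)(t)\|&\le CA(1+t)^{-1/4}.\label{grad}
\end{align}
\end{Thm}

\begin{Rem}
Estimates \eqref{L4}--\eqref{Linf} are the main theorem of \cite[Theorem~2.4]{HHLX}, and \eqref{grad} is recorded in the remark following it. Since $\delta\le A^2$, no separate smallness condition on $\delta$ is needed.
\end{Rem}

\section{Basic energy estimates}\label{sec3}
In this section $A\le1$, and $(v,u)$ is a strong solution on $[0,T]$ with
\begin{equation}\label{boot}
|v-v_-|+|u-u_-|\le\varepsilon.
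\end{equation}
The small constant $\varepsilon\le d/2$ is fixed in Lemma~\ref{lemE1}. We begin with the usual relative entropy estimate.

\begin{Lem}\label{lemL2}
For $0\le t\le T$, we have $\|(\phi,\psi)(t)\|^2+\int_0^t\|\psi_x\|^2\,d\tau\le CA^2$.
\end{Lem}

\begin{proof}
Let $Y=\int\bigl[\frac12\psi^2+P(V)\phi-\int_V^vP(y)\,dy\bigr]$, so that $Y\simeq\|(\phi,\psi)\|^2$. By \eqref{NS} and \eqref{profeq},
\begin{align*}
&Y'+\int\mu\psi_x^2+\int\bigl[P(v)-P(V)-P'(V)\phi\bigr]U_x\\
&\qquad=-\int(\mu(v)-\mu(V))U_x\psi_x+\int\psi\,(\mu(V)U_x)_x+\int WR\,(\psi-W\phi).
\end{align*}
The last integral on the left is nonnegative. By \eqref{profpt}, Lemma~\ref{lemW} and Young's inequality,
\[
Y'+c\|\psi_x\|^2\le C(1+t)^{-2}Y+Cb(t)Y^{1/2}.
\]
Gronwall's inequality gives $Y^{1/2}\le C(Y(0)^{1/2}+\sqrt\delta)\le CA$. Integrating in time then bounds the dissipation.
\end{proof}

For the derivatives we work with $(v,u)$ itself. With $q=\mu(v)v_x$, system \eqref{NS} gives
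\begin{equation}\label{qeq}
q_t=(\mu u_x)_x,\qquad u_t=w^2v_x+(\mu u_x)_x,\qquad (u-q)_t=w^2v_x.
\end{equation}
Define
\[
E_1:=\frac12\|u_x\|^2+\frac12\|u_x-q_x\|^2+\|wv_x\|^2,\qquad D_1:=\|u_{xx}\|^2+\|v_{xx}\|^2.
\]
We shall use the inequality
\begin{equation}\label{GN}
\|g_x\|_{L^4}^2\le3\|g-k\|_{L^\infty}\|g_{xx}\|\qquad(k\in\R),
\end{equation}
which follows from $\int g_x^4=-3\int(g-k)g_x^2g_{xx}$.

\begin{Lem}\label{lemE1}
If $\varepsilon$ is small enough, then $\|q_x\|\simeq\|v_{xx}\|$, $E_1\simeq\|u_x\|^2+\|v_x\|_{H^1}^2$, and
\begin{equation}\label{E1ineq}
E_1'+cD_1\le2\int ww'u_xv_x^2.
\end{equation}
\end{Lem}

\begin{proof}
By \eqref{boot} and \eqref{GN},
\begin{equation}\label{small4}
\|v_x\|_{L^4}^2\le3\varepsilon\|v_{xx}\|,\qquad \|u_x\|_{L^4}^2\le3\varepsilon\|u_{xx}\|.
\end{equation}
Since $q_x=\mu v_{xx}+\mu'v_x^2$, the two equivalences follow. From \eqref{qeq} and $v_t=u_x$,
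\begin{align*}
\frac12\frac d{dt}\|u_x\|^2&=-\int w^2v_xu_{xx}-\int u_{xx}(\mu u_x)_x,\\
\frac12\frac d{dt}\|u_x-q_x\|^2&=-\int w^2v_xu_{xx}-\int(\mu v_x)_x(w^2v_x)_x,\\
\frac d{dt}\|wv_x\|^2&=2\int w^2v_xu_{xx}+2\int ww'u_xv_x^2.
\end{align*}
Adding, we obtain the identity
\[
E_1'+\int u_{xx}(\mu u_x)_x+\int(\mu v_x)_x(w^2v_x)_x=2\int ww'u_xv_x^2.
\]
By \eqref{small4}, the two integrals on the left sum to at least $\int(\mu u_{xx}^2+\mu w^2v_{xx}^2)-C\varepsilon D_1\ge cD_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmG}]
Assume \eqref{boot}. Since $w'U_x\le0$, the right side of \eqref{E1ineq} is at most $2\int ww'\psi_xv_x^2$, which is bounded by $C\|\psi_x\|D_1^{1/2}$ by \eqref{small4}. As $E_1(0)\le CA^2$, Lemma~\ref{lemL2} gives
\begin{equation}\label{E1bd}
E_1(t)+\int_0^tD_1\,d\tau\le CA^2.
\end{equation}
To bound $u_{xx}$, write $u_{xt}=\mu u_{xxx}+F$, where $F=(w^2v_x)_x+2\mu(v)_xu_{xx}+\mu(v)_{xx}u_x$. By \eqref{small4}, \eqref{E1bd} and Sobolev embedding, $\|F\|^2\le CD_1(1+\|u_{xx}\|^2)$. Hence
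\[
\frac d{dt}\|u_{xx}\|^2=-2\int u_{xxx}(\mu u_{xxx}+F)\le CD_1(1+\|u_{xx}\|^2),
\]
and Gronwall's inequality gives $\|u_{xx}\|\le CA$. Together with Lemmas~\ref{lemW} and~\ref{lemL2}, this proves \eqref{unif} on $[0,T]$. It follows that
\begin{equation}\label{osc}
|v-v_-|+|u-u_-|\le CA.
\end{equation}
For $CA\le\varepsilon/2$ this improves \eqref{boot}, and the continuity argument closes.
\end{proof}

\section{Weighted quartic estimates}\label{sec4}
From now on $(v,u)$ is the global solution, so \eqref{unif} and the estimates of Section~\ref{sec3} hold for all $t\ge0$.

\subsection{Corrected Riemann invariants}
Recall that $r_\pm=u\mp\int_{v_-}^vw(y)\,dy$. By \eqref{profile} and \eqref{defz},
\begin{equation}\label{rz}
z_\pm=r_\pm-\bar r_\pm,\qquad \bar r_-:=u_-,\qquad \bar r_+:=2U-u_-,\qquad (r_\pm)_x=u_x\mp wv_x.
\end{equation}
We first verify the two identities from the introduction. By \eqref{qeq}, $(\p_t\pm w\p_x)r_\pm=u_t-w^2v_x=q_t$. Therefore
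\[
(\p_t\pm w\p_x)\Bigl(r_\pm-\frac q2\Bigr)=\frac12(q_t\mp wq_x)=\frac12(\mu u_x\mp wq)_x\pm\frac12w'v_xq,
\]
which is \eqref{key1}. The weight $a=w^{-1/2}$ satisfies $(wa)'=-wa'$. Hence $a_t\pm(wa)_x=a'(u_x\mp wv_x)$, which is \eqref{key2}.

Now define
\[
\zeta_\pm:=z_\pm-\frac q2.
\]
By \eqref{key1}, \eqref{rz} and \eqref{profeq},
\begin{equation}\label{zeta}
(\zeta_\pm)_t\pm w(\zeta_\pm)_x=\frac12\bigl(\mu(z_\pm)_x\bigr)_x\pm\frac12w'\mu v_x^2+f_\pm,
\end{equation}
where $f_-=0$ and $f_+=(\mu U_x)_x-2(w-W)U_x+2WR$. By \eqref{profpt} and Lemma~\ref{lemW},
\begin{equation}\label{f}
\|f_\pm\|\le Cb(t)+C\|W_x\|_{L^\infty}(\|v_x\|+\|\phi\|)\le CA(1+t)^{-1}.
\end{equation}
The quartic energy and its dissipation are
\[
E:=\int a(v)(\zeta_-^4+\zeta_+^4),\qquad D:=\|\zeta_-(\zeta_-)_x\|^2+\|\zeta_+(\zeta_+)_x\|^2.
\]
We also abbreviate $K:=D_1^{1/2}+A(1+t)^{-1}$.

\begin{Lem}\label{lemI}
For $(z,\zeta)=(z_\pm,\zeta_\pm)$ and $N:=\|\zeta\|_{L^\infty}$,
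\begin{gather}
\|z\|_{H^1}+\|\zeta\|_{H^1}\le CA,\qquad N\le CA,\qquad N^3\le CAD^{1/2},\label{I1}\\
\|q_x\|+\|z_{xx}\|\le CK,\qquad \|(u_x,v_x,z_x)\|^2+\|(v_x,z_x)\|_{L^4}^2\le CAK.\label{I2}
\end{gather}
\end{Lem}

\begin{proof}
The first two bounds in \eqref{I1} follow from \eqref{unif}, \eqref{rz}, \eqref{Wp} and $\|q\|_{H^1}^2\le CE_1\le CA^2$. The third follows from $N^3\le3\int\zeta^2|\zeta_x|\le3\|\zeta\|\|\zeta\zeta_x\|$.

Next, $(z_\pm)_{xx}=u_{xx}\mp wv_{xx}\mp w'v_x^2-(\bar r_\pm)_{xx}$. So \eqref{small4} and Lemmas~\ref{lemW} and~\ref{lemE1} give the first bound in \eqref{I2}. Integration by parts gives
\[
\|(\phi_x,\psi_x)\|^2\le\|(\phi,\psi)\|\,\|(\phi_{xx},\psi_{xx})\|\le CAK,
\]
and $\|W_x\|^2\le AK$ by \eqref{Wp}. This proves the $L^2$ part of the second bound. The $L^4$ part follows from \eqref{GN}, since $\|v-v_-\|_{L^\infty}+\|z\|_{L^\infty}\le CA$.
\end{proof}

\subsection{Estimate of the quartic energy}

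\begin{Prop}\label{propE}
For $A$ small enough,
\begin{equation}\label{Eineq}
E'+c_1D\le C_1A^2D_1+CA^4(1+t)^{-3/2}.
\end{equation}
\end{Prop}

\begin{proof}
\noindent\textbf{Step 1.}
Fix a sign and drop it from $\zeta,z,r,\bar r,f$. By \eqref{key2},
\[
(a\zeta^4)_t\pm(wa\zeta^4)_x=a'r_x\zeta^4+4a\zeta^3(\zeta_t\pm w\zeta_x).
\]
Insert \eqref{zeta}, integrate over $\R$, and use $z_x=\zeta_x+\frac12q_x$ and $r_x=z_x+\bar r_x$. This gives
\begin{equation}\label{Eid}
\frac d{dt}\int a\zeta^4+6\int a\mu\zeta^2\zeta_x^2=J_1+J_2+J_3+J_4,
\end{equation}
where
\begin{align*}
J_1&=\int a'(v)\zeta^4\zeta_x,&
J_2&=\int\Bigl(\frac12a'\zeta^4-3a\mu\zeta^2\zeta_x\Bigr)q_x,\\
J_3&=2\int\mu\zeta^3v_x(\pm aw'v_x-a'z_x),&
J_4&=\int\bigl(a'\bar r_x\zeta^4+4af\zeta^3\bigr).
\end{align*}

\medskip
\noindent\textbf{Step 2.}
Freezing the coefficient of $J_1$ at $V$ and integrating by parts, we find
\[
J_1=\int\bigl(a'(v)-a'(V)\bigr)\zeta^4\zeta_x-\frac15\int a''(V)V_x\zeta^5.
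\]
Lemmas~\ref{lemW} and~\ref{lemI} and \eqref{f} now give
\begin{align*}
|J_1|&\le CN^3\|\phi\|D^{1/2}+CN^3\|W_x\|_{L^\infty}\|\zeta\|^2\le CA^2D+CA^2N^2(1+t)^{-1},\\
|J_2|&\le C\bigl(N^3\|\zeta\|+ND^{1/2}\bigr)\|q_x\|\le CAD^{1/2}K,\\
|J_3|&\le CN^3\|(v_x,z_x)\|^2\le CA^2D^{1/2}K,\\
|J_4|&\le CN^2\bigl(\|W_x\|_{L^\infty}\|\zeta\|^2+\|f\|\|\zeta\|\bigr)\le CA^2N^2(1+t)^{-1}.
\end{align*}
Since $N^2\le CA^{2/3}D^{1/3}$, summing \eqref{Eid} over the two signs yields
\[
E'+cD\le CA^2D+CAD^{1/2}K+CA^{8/3}D^{1/3}(1+t)^{-1}.
\]
For small $A$, Young's inequality bounds the right side by $\frac c2D+CA^2K^2+CA^4(1+t)^{-3/2}$. Since $K^2\le2D_1+2A^2(1+t)^{-2}$, this proves \eqref{Eineq}.
\end{proof}

\subsection{Estimate of the gradient energy}

\begin{Prop}\label{propE1}
For $A$ small enough,
\begin{equation}\label{E1fin}
E_1'+c_2D_1\le C_2D+CA^2(1+t)^{-2}.
\end{equation}
\end{Prop}

\begin{proof}
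By \eqref{rz}, $|u_x|+|v_x|\le C(|(z_-)_x|+|(z_+)_x|+W_x)$. Thus \eqref{E1ineq} and \eqref{Wp} give
\[
E_1'+cD_1\le C\sum_\pm\int|(z_\pm)_x|^3+CA^2(1+t)^{-2}.
\]
For $z=z_\pm$, integration by parts shows that
\begin{equation}\label{cubic}
\int|z_x|^3=-2\int z|z_x|z_{xx}\le2\|zz_x\|\,\|z_{xx}\|.
\end{equation}
We have $zz_x=\zeta\zeta_x+\frac12\zeta q_x+\frac12qz_x$, so Lemma~\ref{lemI} gives
\[
\|zz_x\|\le D^{1/2}+N\|q_x\|+C\|v_x\|_{L^4}\|z_x\|_{L^4}\le D^{1/2}+CAK.
\]
Hence $\int|z_x|^3\le CD^{1/2}K+CAK^2$. Young's inequality and the smallness of $A$ give \eqref{E1fin}.
\end{proof}

\section{Proof of Theorem \ref{thmD}}\label{sec5}

\begin{proof}[Proof of Theorem~\ref{thmD}]
Set $M=2C_1/c_2$. Choose $A_0$ so that Propositions~\ref{propE} and~\ref{propE1} apply and $MA_0^2C_2\le c_1/2$. Adding $MA^2$ times \eqref{E1fin} to \eqref{Eineq}, we see that $\mathcal E:=E+MA^2E_1$ satisfies
\begin{equation}\label{Lyap}
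\mathcal E'+c(D+A^2K^2)\le CA^4(1+t)^{-3/2},\qquad \mathcal E(0)\le CA^4.
\end{equation}
Here $D_1$ has been replaced by $K^2$ at the cost of a term $CA^4(1+t)^{-2}$.

The dissipation in \eqref{Lyap} controls $\mathcal E^3$. Indeed, \eqref{I1} gives
\[
E^3\le C\sum_\pm\|\zeta_\pm\|^6\|\zeta_\pm\|_{L^\infty}^6\le CA^8D.
\]
Also $E_1\le CAK$, by \eqref{I2} and $\|v_{xx}\|\le\min\{CA,K\}$. Since $E_1\le CA^2$, it follows that $E_1^3\le CA^4K^2$. Thus $\mathcal E^3\le CA^8(D+A^2K^2)$, and $y:=A^{-4}\mathcal E$ obeys
\[
y'+cy^3\le C(1+t)^{-3/2},\qquad y(0)\le C.
\]
The function $L(1+t)^{-1/2}$ is a supersolution once $L\ge C$ and $cL^3-L/2\ge C$. By comparison,
\begin{equation}\label{final}
\|\zeta_\pm(t)\|_{L^4}\le CA(1+t)^{-1/8},\qquad E_1(t)^{1/2}\le CA(1+t)^{-1/4}.
\end{equation}

Since $\|q\|_{L^4}\le C\|q\|_{H^1}\le CE_1^{1/2}$, we obtain $\|z_\pm(t)\|_{L^4}\le CA(1+t)^{-1/8}$. This gives \eqref{L4}, because $|\phi|+|\psi|\le C(|z_-|+|z_+|)$ by \eqref{defz}. Next, \eqref{rz}, \eqref{Wp} and \eqref{final} give
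\[
\|(\phi_x,\psi_x)\|+\|(z_\pm)_x\|\le CE_1^{1/2}+C\|W_x\|\le CA(1+t)^{-1/4},
\]
which contains \eqref{grad}. Finally,
\[
\|z_\pm\|_{L^\infty}^3\le3\|z_\pm\|_{L^4}^2\|(z_\pm)_x\|\le CA^3(1+t)^{-1/2},
\]
and \eqref{Linf} follows.
\end{proof}

\end{document}
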